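\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{Sums of three tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension of a Hadamard product of complex linear spaces equals that
of the Minkowski sum of their Bergman fans. For two subspaces of $\C^m$
a formula of Bernstein certifies it with $2m$ values of the rank
functions. We show that for three subspaces a certificate valid for all
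matroids may need $2^{m/3-1}$ values. We deduce that the dimension of a
sum of three Bergman fans cannot be found with polynomially many rank
queries, and that finding it is NP-hard.
\end{abstract}
\maketitle

Bernstein \cite{Be} found a min-max formula for the dimension of the
Hadamard product of two linear spaces. It contains Laman's theorem on
plane rigidity, and it can be evaluated in polynomial time from the rank
functions of the two matroids. He conjectured a similar formula for any
number of factors. Antolini, Dewar and Tanigawa \cite{ADT} disproved this
conjecture, as well as a sharper version of it built from iterated
Dilworth truncations. This left open whether some other formula of the
same kind, or at least some efficient algorithm on matroids, works for
three factors. We prove that neither exists. The result concerns formulas
and algorithms that are valid for all matroids. It does not decide the
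complexity of the problem for linear spaces given by matrices, see
Remark \ref{rmk-open}.

\section{Introduction: Bergman fans and their sums}
We refer to \cite{Ox} for matroids and to \cite{MS} for tropical
geometry. All our matroids are loopless, and no linear space
$L\subset\C^E$ below lies in a coordinate hyperplane. The matroid of $L$
is the matroid of the coordinate functions on $L$. We write $m=|E|$ and
denote by $e_F\in\R^E$ the indicator vector of $F\subset E$.

\begin{defn}
The {\em Bergman fan} $B(M)\subset\R^E$ of a matroid $M$ on $E$ consists
of those $t$ for which $\{e\in E\ |\ t(e)\ge c\}$ is a flat for every
$c\in\R$.
\end{defn}

Thus $B(M)$ is the union of the cones
\begin{equation}\label{cone}
\R_{\ge0}e_{F_1}+\dots+\R_{\ge0}e_{F_l}+\R e_E
\end{equation}
over the chains of flats $F_1\subset\dots\subset F_l$, and its dimension
is the rank of $M$. It follows from the definition that
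$B(M\oplus M')=B(M)\times B(M')$ and that the projection to $\R^F$ takes
$B(M)$ into $B(M|F)$. By the {\em partition matroid} of a partition of
$E$ we mean the direct sum of the rank one matroids on its blocks. Its
fan is the linear space of vectors that are constant on each block.

If $M$ is the matroid of $L$ then $B(M)$ is the tropicalization of
$L\cap(\C^\times)^E$, see \cite{AK}. Tropicalization preserves dimension
\cite{BG} and commutes with monomial maps \cite[Chapter 3]{MS}. We use
these results in the following form.

\begin{prop}[\cite{AK}, \cite{BG}, \cite{MS}]\label{trdeg}
Let $M$ be the matroid of non-zero complex linear forms $\ell_e$,
$e\in E$, and let $A:\R^E\to\R^s$ be given by an integer matrix. Then
$\dim A(B(M))$ is the transcendence degree over $\C$ of the $s$ functions
$\prod_e\ell_e^{A_{ie}}$.
\end{prop}

The {\em Hadamard product} $L_1*\dots*L_d\subset\C^E$ is the Zariski
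closure of the set of coordinatewise products of vectors from
$L_1,\dots,L_d$. Let $M_i$ be the matroid of $L_i$ and $r_i$ its rank
function. Proposition \ref{trdeg} for $M_1\oplus\dots\oplus M_d$ gives
$$\dim(L_1*\dots*L_d)=\dim\big(B(M_1)+\dots+B(M_d)\big).$$
The right-hand side makes sense for arbitrary matroids on $E$. We denote
it by $\delta(M_1,\dots,M_d)$.

A lower bound for $\delta$ is easy to justify, since it is enough to
point out one cone \eqref{cone} in each fan. The purpose of a min-max
formula is to justify the upper bound. For $d=2$ Bernstein's theorem
(see \cite{Be}, and \cite{ADT} for a short proof) says that
\begin{equation}\label{bern}
\dim(L_1*L_2)=\min\Big\{|F_0|+\sum_{j=1}^l\big(r_1(F_j)+r_2(F_j)-1\big)\Big\},
\end{equation}
the minimum being taken over the decompositions
$E=F_0\sqcup\dots\sqcup F_l$ with $F_1,\dots,F_l$ non-empty. The
following notion records what such a formula provides.

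\begin{defn}
A {\em certificate} for the inequality $\delta(M_1,\dots,M_d)\le D$ is a
list of pairs $(i,X)$, $X\subset E$, with the following property. If
matroids $M'_1,\dots,M'_d$ on $E$ satisfy $r'_i(X)=r_i(X)$ for all pairs
in the list, then $\delta(M'_1,\dots,M'_d)\le D$. The {\em size} of a
certificate is the number of its pairs.
\end{defn}

No restriction is imposed on the argument that leads from the listed
ranks to the inequality. The bounds proposed so far use only a few simple
rules. For non-empty $I\subset\{1,\dots,d\}$ and $F\subset E$ put
$\delta_I(F)=\dim\sum_{i\in I}B(M_i|F)$.

\begin{prop}\label{rules}
For arbitrary matroids we have
\begin{gather*}
\delta_{\{i\}}(F)=r_i(F),\qquad \delta_I(F)\le|F|,\\
\delta_I(F\sqcup F')\le\delta_I(F)+\delta_I(F'),\qquad
\delta_{I\sqcup I'}(F)\le\delta_I(F)+\delta_{I'}(F)-1.
\end{gather*}
Any upper bound for $\delta(M_1,\dots,M_d)$ obtained by applying these
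rules repeatedly has a certificate of size at most $dm$.
\end{prop}

\begin{proof}
The first two rules are clear. The third holds because the sum of the
fans on $F\sqcup F'$ lies in the product of the corresponding sums on $F$
and on $F'$. The fourth holds because both summands are invariant under
translations by $\R e_F$. Each of the last two rules cuts the rectangle
$I\times F$ into two disjoint rectangles. So a derivation ends with at
most $dm$ rectangles, and it uses at most one rank for each of them.
\end{proof}

This covers \eqref{bern}, Bernstein's conjectural formula, in which
$r_1+r_2-1$ is replaced with $r_1+\dots+r_d-(d-1)$, and the iterated
truncations considered in \cite{ADT}.

\section{A product without short certificates}

\begin{theorem}\label{thm1}
For every $k\ge3$ there are linear spaces $L_1,L_2,L_3\subset\C^{3k}$,
defined over $\Q$, such that $L_1*L_2*L_3$ is a hypersurface, while every
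certificate for $\delta(M_1,M_2,M_3)\le 3k-1$ contains at least $2^{k-1}$
pairs of the form $(1,X)$. Here $M_2$ and $M_3$ are partition matroids.
\end{theorem}

\begin{proof}
Let $E$ consist of the elements $a_j,b_j,c_j$, $j\in\Z/k\Z$. We
parameterize the three spaces by giving their coordinates at
$(a_j,b_j,c_j)$:
$$L_1:(x_j-x_{j+1},\ x_j+x_{j+1},\ u),\qquad
L_2:(v,\ y_j,\ y_j),\qquad L_3:(z_j,\ w,\ z_j).$$
Put $C=\{c_1,\dots,c_k\}$. Then $M_1=N\oplus U$, where $U$ is the rank
one matroid on $C$ and $N$ is the matroid of the $2k$ forms
$x_j\pm x_{j+1}$. The rank of $N$ is $k$.

The fans $B(M_2)$ and $B(M_3)$ are the real linear spaces given by the
same formulas as $L_2$ and $L_3$. Both have dimension $k+1$ and they meet
in $\R e_E$, so their sum has dimension $2k+1$. Consider the surjection
$$\pi:\R^E\to\R^k/\R(1,\dots,1),\qquad
\pi(t)_j=t(a_j)+t(b_j)-t(c_j).$$
Its kernel contains both spaces and has dimension $2k+1$. Hence it equals
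$B(M_2)+B(M_3)$. It also contains $B(U)=\R e_C$. Therefore every matroid
$N'$ on $E\setminus C$ satisfies
\begin{equation}\label{proj}
\delta(N'\oplus U,M_2,M_3)=2k+1+\dim\pi(B(N')),
\end{equation}
where the vectors of $B(N')$ are extended by zero on $C$.

Call $H\subset E\setminus C$ an {\em even transversal} if it contains
exactly one of $a_j,b_j$ for each $j$ and the number of elements $b_j$ in
it is even. There are $2^{k-1}$ such sets. By Lemma \ref{lem-small} below
the value of \eqref{proj} for $N'=N$ is $3k-1$. By Lemma \ref{lem-big},
for every even transversal $H$ there is a matroid $N_H$ whose rank
function differs from that of $N$ only at $H$ and for which the value of
\eqref{proj} is $3k$.

The ranks of $X\subset E$ in $N\oplus U$ and in $N_H\oplus U$ are equal
unless $X\setminus C=H$. Thus a certificate has to contain, for every
$H$, a pair $(1,X)$ with $X\setminus C=H$. These pairs are distinct, so
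it remains to prove the two lemmas.
\end{proof}

\begin{lem}\label{lem-small}
We have $\dim\pi(B(N))=k-2$.
\end{lem}

\begin{proof}
Identify the target of $\pi$ with $\R^{k-1}$ by subtracting the last
coordinate from the others. By Proposition \ref{trdeg} the dimension in
question is the transcendence degree of the ratios $f_j/f_k$, where
$$f_j=(x_j-x_{j+1})(x_j+x_{j+1})=x_j^2-x_{j+1}^2.$$
The image of the map $(f_1,\dots,f_k):\C^k\to\C^k$ is the hyperplane
$f_1+\dots+f_k=0$. Its projectivization has dimension $k-2$.
\end{proof}

Recall that a {\em circuit-hyperplane} is a circuit which is also a flat
of corank one. Declaring it to be a basis produces a new matroid, the
{\em relaxation} (see \cite[Section 1.5]{Ox}). This raises the rank of
that set by one and changes no other rank. The remaining
circuit-hyperplanes stay circuit-hyperplanes, so any collection of them
can be relaxed.

\begin{lem}\label{lem-big}
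Every even transversal is a circuit-hyperplane of $N$. If $N_\HH$ is
obtained by relaxing a non-empty collection $\HH$ of even transversals,
then $\dim\pi(B(N_\HH))=k-1$.
\end{lem}

\begin{proof}
An even transversal $H$ consists of forms $h_j=x_j-\epsilon_jx_{j+1}$
with $\epsilon_j=\pm1$ and $\prod\epsilon_j=1$. Any $k-1$ of the
equations $h_j=0$ determine all coordinates from one of them, so they are
independent. Their solutions are the multiples of a vector $\xi$ with
coordinates $\pm1$. Since $\prod\epsilon_j=1$, the remaining equation
also holds at $\xi$. Thus $H$ is a circuit of rank $k-1$. A form
$x_j+\epsilon_jx_{j+1}$ outside of $H$ takes the value $2\xi_j\ne0$ at
$\xi$, so $H$ is a flat.

Now let $H\in\HH$. We claim that every proper subset $X\subset H$ is a
flat of $N_\HH$. If $e\notin H$ then $X\cup\{e\}$ is independent already
in $N$, as $X$ is independent and lies in the flat $H$. If
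$e\in H\setminus X$ then $X\cup\{e\}$ is independent because $H$ is a
basis of $N_\HH$. This proves the claim.

Hence the sets $F_j=\{h_1,\dots,h_j\}$, $1\le j\le k-1$, form a chain of
flats. The vector $\pi(e_{F_j})$ is represented by $j$ ones followed by
$k-j$ zeros. These $k-1$ vectors are independent modulo $(1,\dots,1)$, so
the image of the cone of this chain has dimension $k-1$.
\end{proof}

\begin{rmk}
Both ingredients have earlier sources. Matroids defined by Latin
hypercubes were used by Kawahara \cite{Ka} to produce non-vanishing
cohomology of Orlik-Solomon algebras, and the even transversals form such
a hypercube of order two. Hiding one basis among exponentially many
circuit-hyperplanes is the method of Jensen and Korte \cite{JK}, Lov\'asz
\cite{Lo} and Seymour \cite{Se} for proving oracle lower bounds. What is
new here is that a single relaxation changes the dimension of a sum of
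three fans.
\end{rmk}

Short certificates can also miss the dimension by a large amount.

\begin{cor}\label{cor-gap}
For every $c\ge1$ there is $\gamma>0$ with the following property. For
infinitely many $m$ there are three subspaces of $\C^m$, defined over
$\Q$, whose Hadamard product has codimension at least $\gamma m/\log m$,
while the inequality $\delta\le m-1$ has no certificate of size at most
$m^c$.
\end{cor}

\begin{proof}
Take the direct sum of $s$ copies of the example of Theorem \ref{thm1}.
Then $m=3ks$ and the codimension is $s$. Given fewer than $2^{k-1}$ sets,
choose in each copy an even transversal which is not the intersection of
any of these sets with that copy of $E\setminus C$. Relaxing all the
chosen transversals preserves the listed ranks and gives $\delta=m$. For
$s=\lfloor2^{k/(2c)}\rfloor$ and large $k$ we have $m^c<2^{k-1}$ and
$k\le 2c\log_2m$. So $s=m/(3k)\ge m/(6c\log_2m)$.
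\end{proof}

In particular, no list of rules as in Proposition \ref{rules} can give
the dimension of all threefold products of complex linear spaces, as long
as the rules hold for all matroids and a derivation uses polynomially
many ranks.

\section{Computing the dimension}
The minimum in \eqref{bern} can be found in polynomial time with the help
of rank oracles. The same is true for the dimension of the amoeba of a
linear space, see \cite{DEPRY} and \cite{ADT}. Three summands behave
differently.

\begin{theorem}\label{thm2}
Consider the problem of deciding whether $\delta(M_1,M_2,M_3)=m$ for
three matroids on $m$ elements.
\begin{enumerate}
\item For $m=3k\ge9$ any algorithm with access to rank oracles which errs
with probability at most $1/3$ makes at least $2^{k-1}/3$ queries in the
worst case.
\item If the rank functions are given by Boolean circuits (promised to
define matroids), then the problem is NP-complete.
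\end{enumerate}
Both statements hold even if $M_2$ and $M_3$ are explicitly given
partition matroids.
\end{theorem}

\begin{proof}
Run an algorithm with at most $q$ queries on the triple of Theorem
\ref{thm1}. For some even transversal $H$, the probability that it asks
for $r_1(X)$ with $X\setminus C=H$ is at most $q/2^{k-1}$. Unless it
does so, it gives the same answer for $N_H\oplus U$ as for $N\oplus U$.
The correct answers differ, so $q/2^{k-1}\ge1/3$.

The problem in (2) belongs to NP: a witness consists of three chains of
flats whose indicator vectors, together with $e_E$, span $\R^E$. Let
$\varphi$ be a Boolean formula in $k-1$ variables. An even transversal is
determined by its choices for $j=1,\dots,k-1$, so we may regard it as a
truth assignment. Let $\HH$ consist of those that satisfy $\varphi$. To
compute the rank of $X$ in $N_\HH$, compute its rank in $N$ by linear
algebra and add one if $X\in\HH$. A circuit for this function is obtained
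from $\varphi$ in polynomial time. By \eqref{proj} and Lemmas
\ref{lem-small} and \ref{lem-big} we have
$\delta(N_\HH\oplus U,M_2,M_3)=3k$ if and only if $\varphi$ is
satisfiable.
\end{proof}

The passage from two summands to three is the only jump in difficulty.
Two partition matroids can imitate an arbitrary projection.

\begin{prop}\label{univ}
Let $M$ be a matroid on $E$. Let $A:\R^E\to\R^s$ be given by a
non-negative integer matrix without zero rows or columns, and let $n$ be
the sum of its entries. Then there are matroids $M_1,M_2,M_3$ on $2n$
elements such that
$$\delta(M_1,M_2,M_3)=2n-s+\dim A(B(M)).$$
Here $M_2$ and $M_3$ are partition matroids, and $M_1$ is obtained from
$M$ by adding a coloop and then adding parallel elements.
\end{prop}

\begin{proof}
Denote the coloop by $o$. For the $i$th row of $A$, with sum $n_i$, take
a copy of $\Z/2n_i\Z$. Label its even elements by $o$. Label its odd
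elements by elements of $E$, using $e$ exactly $A_{ie}$ times. The new
ground set is the disjoint union of these $s$ cycles. The rank of a set
in $M_1$ is the rank of its set of labels. The blocks of $M_2$ are the
pairs $\{2j-1,2j\}$ and the blocks of $M_3$ are the pairs $\{2j,2j+1\}$.

On the $i$th cycle the spaces $B(M_2)$ and $B(M_3)$ have dimension $n_i$
and meet in a line. So $B(M_2)+B(M_3)$ is the kernel of the map to $\R^s$
given by the alternating sums along the cycles, odd elements being taken
with the plus sign. A point of $B(M_1)$ is a function of the labels,
given by $t\in B(M)$ and $t_o\in\R$. Its image in $\R^s$ is
$A(t-t_oe_E)$. As $B(M)$ is invariant under translations by $\R e_E$, the
image of $B(M_1)$ is $A(B(M))$.
\end{proof}

Taking for $M$ a direct sum of $d$ matroids and for $A$ the addition map,
we reduce the case of $d$ summands to that of three. The reduction
preserves realizability. By Proposition \ref{trdeg}, finding the
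dimension of a product of three linear spaces is therefore polynomially
equivalent to finding the transcendence degree of a list of products of
linear forms.

\begin{rmk}\label{rmk-open}
The spaces of Theorem \ref{thm1} are defined over $\Q$, but we do not
claim that the matroids $N_\HH$ are realizable. So our results do not
exclude a certificate or an algorithm that relies on realizability. For
linear spaces given by rational matrices, the rank of the Jacobian at a
random point gives a randomized polynomial-time algorithm. We do not
settle whether there is a deterministic one. Theorem \ref{thm2} shows
that it would have to use more about the matrices than the matroid
axioms.
\end{rmk}

\section{The case $k=3$}
For $k=3$ the matroid $N$ is the graphic matroid of $K_4$. The pairs
$\{a_j,b_j\}$ are the three perfect matchings and the even transversals
are the four triangles. The fan $B(N)$, taken modulo constant vectors, is
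the space of metric trees with five leaves \cite{AK}, that is, the cone
over the Petersen graph. Six of its ten rays come from the edges of $K_4$
and four come from the triangles. Each triangle is joined to its three
edges, and $a_j$ is joined to $b_j$.

Let $v_1,v_2,v_3$ be the images of the coordinate vectors in the plane
$\R^3/\R(1,1,1)$. The map $\pi$ sends the rays of $a_j$ and $b_j$ to the
ray of $v_j$. It contracts the four triangle rays, since
$v_1+v_2+v_3=0$. Hence each of the fifteen two-dimensional cones is
mapped to one of three rays, and the image is a tropical line.
Accordingly, $L_1*L_2*L_3\subset\C^9$ is the closure of the hypersurface
$$\frac{a_1b_1}{c_1}+\frac{a_2b_2}{c_2}+\frac{a_3b_3}{c_3}=0,$$
where we denote the coordinates by the corresponding elements of $E$.

Now relax the triangle $\{a_1,a_2,a_3\}$. The result is the whirl of rank
three. In the Petersen graph the vertex of this triangle disappears, and
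its three neighbors become joined to each other. The three new cones are
mapped onto the three sectors between $v_1$, $v_2$ and $v_3$, and these
cover the plane. The other twelve cones do not change. For larger $k$
there are $2^{k-1}$ places where such a change can be made, and a
certificate has to inspect all of them.

\end{document}
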